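\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

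\begin{document}

\title{Characteristic curves and qubit-qudit edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Using sheaves on $\oP^1\times\oP^1$, we determine the biranks of entangled edge states on $\cx^2\otimes\cx^n$ for every $n$. In particular, there is no edge state of birank $(6,6)$ on $\cx^2\otimes \cx^4$, while the analogous birank $(3k,3k)$ occurs on $\cx^2\otimes\cx^{2k}$ for all $k\geq 3$.
\end{abstract}

\maketitle

\thispagestyle{empty}

\tableofcontents

\section{Introduction\label{intro}}

A state of a qubit coupled to an $n$-level system is a positive semidefinite operator $\rho$ on $\cx^2\otimes\cx^n$. It is {\em separable} if it is a sum of operators $vv^\ast$, where each $v=x\otimes y$ is a product vector, and {\em entangled} otherwise. A separable state is {\em PPT}: its partial transpose $\rho^\Gamma$, taken in the first factor, is again positive semidefinite. The converse holds only for $n\leq 3$ \cite{W,HHH,H}.
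\par
The failure of the converse is due to {\em edge states}. These are the PPT states for which no nonzero product vector satisfies
\begin{equation} x\otimes y\in \im\rho,\qquad \bar x\otimes y\in\im\rho^\Gamma.\label{range}\end{equation}
Every entangled PPT state is an edge state plus a (possibly zero) separable one \cite{LKCH}. The basic invariant of an edge state is its {\em birank} $(r,s)=(\rank\rho,\rank\rho^\Gamma)$, and the subject of this paper is the problem of deciding which biranks occur.
\par
We solve it for all $n$ (Theorem \ref{main}). {\em An edge state on $\cx^2\otimes\cx^n$ with full support and birank $(r,s)$ exists if and only if $r,s>n$ and either}
$$ n\geq 4,\quad r+s<3n,\qquad\text{\em or}\qquad n\geq 6,\quad r=s=3n/2.$$
The difficult case is the second one, which we call {\em critical}.
\par
The method comes from differential geometry. Bielawski and Schwachh\"ofer \cite{BS} study a $2$-sphere of complex structures on a vector space through the set of points of $\oP^1\times\oP^1$ at which two families of half-dimensional subspaces fail to be complementary. This set is a curve, it avoids the fixed sphere of an antiholomorphic involution $\sigma$, and it supports a sheaf with a linear resolution, from which the two families can be recovered. We observe that the two conditions in \eqref{range} define such families, so that a critical edge state has a {\em characteristic curve} $S$ and a {\em characteristic sheaf} as well.
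\par
In \cite{BS} the two families are conjugate to each other, and $S=\sigma(S)$. Here they are not, and we make use of the intersection $S\cap\sigma(S)$. When it is transversal, the tensor product of the two linear resolutions shows that $\rho$ is a sum of rank one operators indexed by its $n^2/2$ points. For an edge state $\sigma$ acts freely on these points, and positivity then forces $\rank\rho\leq n^2/4$. Since $\rank\rho=3n/2$, this excludes $n=4$. For all even $n\geq 6$ we construct critical edge states, by deforming a multiple circle into a curve without real points.
\par
The same description applies to the {\em length} of a separable state, i.e. the least number of terms $vv^\ast$ needed to write it. Chen and Djokovi\'c \cite{CD2} conjectured that on $\cx^2\otimes\cx^n$ it never exceeds $2n$, and Ha and Kye \cite{HK} refuted this with a state of length $10$ on $\cx^2\otimes\cx^4$. We obtain states of length $n^2/2$ for every even $n\geq 4$ (Theorem \ref{long}). Carath\'eodory's upper bound $4n^2$ has, therefore, the correct order of growth.
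\par
Let us describe what was known about edge states. The inequalities $r,s>n$ and $r+s\leq 3n$ are due to Kraus, Cirac, Karnas and Lewenstein \cite{KCKL}. Kiem, Kye and Lee \cite{KKL} proved that $r+s=3n$ requires $r=s$. They also showed that, when $r=s$, a pair of subspaces need not contain vectors as in \eqref{range}, so that dimensions alone cannot decide the critical case. For $n=4$ the birank $(5,5)$ is realised by the state of P. Horodecki \cite{H}, the birank $(5,6)$ was found by Augusiak, Grabowski, Ku\'s and Lewenstein \cite{AGKL}, and $(5,7)$ was excluded in \cite{SKL}. The remaining birank $(6,6)$ was left open in \cite{KKL} and in the survey \cite{K}; the corresponding classification for $\cx^3\otimes\cx^3$ was completed by Kye and Osaka \cite{KO}. For general $n$, Chen and Djokovi\'c \cite{CD1} constructed entangled PPT states of all feasible biranks, without the edge condition. To our knowledge, the critical case had not been decided for any $n\geq 4$.
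\par
Two further debts are to real algebraic geometry. Writing a positive functional as a sum of evaluations on a complete intersection, and using positivity to limit the number of non-real points, is an idea of Blekherman \cite{Bl}. Totally real complete intersections were used to bound Carath\'eodory numbers of scalar moment problems in \cite{DK}.

\bigskip

{\em Remark on terminology.} States are nonzero, but their trace is not normalised. A state has {\em full support} if its kernel contains no subspace $\cx^2\otimes y$ with $y\neq 0$; any state acquires full support once $\cx^n$ is replaced by a suitable subspace. An operator on $\cx^2\otimes\cx^n$ is written as a block matrix $X=(X_{ab})_{a,b=0,1}$, and $(X^\Gamma)_{ab}=X_{ba}$. We put $x_\zeta=(1,\zeta)^T$ and $x_\infty=(0,1)^T$, and polynomials are evaluated at $\infty$ in the corresponding homogeneous sense. The image of an operator $X$ is denoted by $\im X$.

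\section{PPT states and sheaves on $\oP^1\times\oP^1$\label{sheaves}}

Let $\rho$ be a PPT state on $\cx^2\otimes\cx^n$ of birank $(r,s)$, and put $k=2n-r$, $l=2n-s$. Choose $k\times n$ matrices $A_0,A_1$ and $l\times n$ matrices $B_0,B_1$ such that
$$\im\rho=\Ker (A_0\;A_1),\qquad \im\rho^\Gamma=\Ker(B_0\;B_1).$$
We form the pencils $A(\zeta)=A_0+\zeta A_1$, $B(\eta)=B_0+\eta B_1$, and the $(k+l)\times n$ matrix
\begin{equation} M(\zeta,\eta)=\begin{pmatrix} A(\zeta)\\ B(\eta)\end{pmatrix}.\label{M}\end{equation}
The vector $x_z\otimes y$ satisfies \eqref{range} exactly when $M(z,\bar z)y=0$. The points $(z,\bar z)$, $z\in\oP^1$, form the fixed sphere $\Sigma$ of the involution
$$\sigma(\zeta,\eta)=(\bar\eta,\bar\zeta),$$
and we call them {\em real}. Thus {\em $\rho$ is an edge state if and only if $M$ is injective at every real point}.
\par
We shall also need a standard normal form (cf. \cite{KCKL}). The {\em local equivalences} $\rho\mapsto (g\otimes h)\rho(g\otimes h)^\ast$, where $g\in GL(2,\cx)$, $h\in GL(n,\cx)$, act on $\rho^\Gamma$ through $\bar g\otimes h$. They preserve PPT states, edge states and biranks. Suppose that $\rho_{00}=1$. Then
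\begin{equation}\rho=\begin{pmatrix} 1& T\\ T^\ast & T^\ast T+P\end{pmatrix},\qquad \rho^\Gamma=\begin{pmatrix} 1& T^\ast\\ T & TT^\ast+Q\end{pmatrix},\label{normal}\end{equation}
where
\begin{equation} P\geq 0,\qquad Q\geq 0,\qquad P-Q=D:=TT^\ast-T^\ast T.\label{PQ}\end{equation}
Conversely, any solution of \eqref{PQ} defines a PPT state with full support and birank $(n+\rank P,n+\rank Q)$. The kernel of $\rho$ consists of the vectors $(-Tu,u)$ with $Pu=0$, and similarly for $\rho^\Gamma$. Therefore, if the columns of $U$ and $V$ are bases of $\Ker P$ and $\Ker Q$, we can take
\begin{equation} A(\zeta)=U^\ast(\zeta-T^\ast),\qquad B(\eta)=V^\ast(\eta-T).\label{AB}\end{equation}
It follows that $M(\infty,\infty)$ is injective if and only if $\im P\cap\im Q=0$, and that, for $z\in\cx$, the equation $M(z,\bar z)y=0$ reads
\begin{equation} (T^\ast-z)y\in\im P,\qquad (T-\bar z)y\in\im Q.\label{finite}\end{equation}

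For completeness, we prove the restrictions found in \cite{KCKL,KKL}.
\begin{proposition} An edge state with full support satisfies $r,s>n$ and $r+s\leq 3n$. If $r+s=3n$, then $r=s$.\label{known}\end{proposition}
\begin{proof} Let $Y_\zeta$ be the kernel of $(x_\zeta^\ast\otimes 1)\rho(x_\zeta\otimes 1)=(x_{\bar\zeta}^\ast\otimes 1)\rho^\Gamma(x_{\bar\zeta}\otimes 1)$. By positivity
$$Y_\zeta=\{y;\;\rho(x_\zeta\otimes y)=0\}=\{y;\;\rho^\Gamma(x_{\bar\zeta}\otimes y)=0\}.$$
Away from a finite set, $Y_\zeta$ depends on $\zeta$ both holomorphically and antiholomorphically. It is therefore constant there, and it is zero because $\rho$ has full support. Hence $\rho$ is locally equivalent to a state of the form \eqref{normal}. If one of $P,Q$ vanishes, then so does the other, since $\tr D=0$. In this case $T$ is normal, and its eigenvectors solve \eqref{finite}. Thus $r,s>n$.
\par
Injectivity of $M$ requires $k+l\geq n$, i.e. $r+s\leq 3n$. In the case of equality $\det M(z,\bar z)$ is a nowhere vanishing section of the complex line bundle $\sO(k)\otimes\overline{\sO(l)}$ on $\oP^1$, and so its degree $k-l$ is zero.
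\end{proof}

\begin{definition} A {\em critical pair} is a pair of $k\times 2k$ pencils $A(\zeta),B(\eta)$ such that $\det M$ does not vanish identically. A PPT state on $\cx^2\otimes\cx^{2k}$ of birank $(3k,3k)$ is {\em critical} if its pencils form a critical pair.\end{definition}

For a critical pair, multiplication of row vectors by $M$ defines an exact sequence on $\oP^1\times\oP^1$:
\begin{equation} 0\to\sO(-1,0)^{\oplus k}\oplus\sO(0,-1)^{\oplus k}\longrightarrow\sO^{\oplus 2k}\longrightarrow\sF\to 0.\label{F}\end{equation}
Following \cite{BS}, we call $\sF$ the {\em characteristic sheaf}, and the divisor $S=\{\det M=0\}$, which has bidegree $(k,k)$, the {\em characteristic curve}. The fibre of $\sF$ at a point $t$ is dual to $\Ker M(t)$. Near a smooth point of $S$ the corank of $M$ is at most one and $\sF\simeq\sO_S$. Edge states of birank $(3k,3k)$ on $\cx^2\otimes\cx^{2k}$ are precisely the critical states with $S\cap\Sigma=\emptyset$.

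\begin{remark} Suppose that $B_0=\bar A_0$, $B_1=\bar A_1$ and $S\cap\Sigma=\emptyset$. The row spaces of the $A(\zeta)$ are then the $(1,0)$-spaces of a family of complex structures on $\oR^{2k}$. This is an $O(-1)$-structure in the sense of \cite{BS}, and the substitution $\eta\mapsto-1/\eta$ turns our $\sigma$, $S$ and $\sF$ into theirs.\end{remark}

\begin{remark} For a critical state $\rho_{00}$ is invertible. Indeed, if $\rho_{00}y=0$ with $y\neq 0$, then $x_0\otimes y$ lies in the kernels of $\rho$ and $\rho^\Gamma$. The row $y^\ast$ is then a combination of the rows of $A(\zeta)$, and also of the rows of $B(\eta)$, for all $\zeta,\eta\in\cx$, and so $\det M\equiv 0$. Consequently, a critical state is brought to the form \eqref{normal} by a local equivalence with $g=1$, which does not change $S$.\label{rho00}\end{remark}

The next proposition is the passage from sheaves to pencils of \cite[\S 2]{BS}, with the reality conditions omitted. We derive it from the Beilinson resolution of the diagonal.
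\begin{proposition} Let $S$ be a smooth curve of bidegree $(k,k)$ and $\sF$ a line bundle on $S$ such that $\sF(-1,-1)$ has no cohomology. Then $S$ and $\sF$ are the characteristic curve and sheaf of a critical pair.\label{converse}\end{proposition}
\begin{proof} The diagonal in $(\oP^1\times\oP^1)^2$ is a complete intersection of two divisors. Its structure sheaf and the terms of its Koszul resolution are flat over the first factor, so the resolution stays exact after tensoring with the pullback of $\sF$. We obtain a resolution of $\sF$, placed on the diagonal, with terms
\begin{gather*}\sF(-1,-1)\boxtimes\sO(-1,-1),\\ \bigl(\sF(-1,0)\boxtimes\sO(-1,0)\bigr)\oplus\bigl(\sF(0,-1)\boxtimes\sO(0,-1)\bigr),\qquad \sF\boxtimes\sO.\end{gather*}
The sheaves $\sF(-1,0)$, $\sF(0,-1)$, $\sF$ contain $\sF(-1,-1)$ with quotients of length $k,k,2k$. Hence they have no $H^1$, and their spaces of sections have dimensions $k,k,2k$. Taking direct images on the second factor gives \eqref{F}. The determinant of the resulting matrix has bidegree $(k,k)$ and vanishes exactly on $S$, so it is an equation of $S$.
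\end{proof}

\section{The characteristic curve and its conjugate\label{conjugate}}

We fix a critical pair and write $n=2k$. Let $\sE$ be the complex vector space of operators $X$ on $\cx^2\otimes\cx^n$ such that
\begin{equation}\begin{aligned} (A_0\;A_1)X&=0, &\quad X(A_0\;A_1)^\ast&=0,\\ (B_0\;B_1)X^\Gamma&=0, & X^\Gamma(B_0\;B_1)^\ast&=0.\end{aligned}\label{E}\end{equation}
Every state with pencils $A,B$ belongs to $\sE$.

\begin{definition} A critical pair, or a critical state, is {\em transversal} if at every point of $Z=S\cap\sigma(S)$ the divisors $S$ and $\sigma(S)$ are smooth and have distinct tangents.\end{definition}

In this case $Z$ is a $\sigma$-invariant set of $2k^2$ points. For each $t=(\zeta,\eta)\in Z$ we choose a vector $y_t$ spanning $\Ker M(t)$, and we put
$$v_t=x_\zeta\otimes y_t.$$

\begin{theorem} For a transversal pair, the operators $v_tv_{\sigma(t)}^\ast$, $t\in Z$, form a basis of $\sE$.\label{basis}\end{theorem}
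\begin{proof} We identify an operator $X$ with the linear functional
$$\ell_X(\Phi)=\sum_{a,b}\tr(\Phi_{ab}X_{ab})$$
on the space of $n\times n$ matrix polynomials $\Phi=\sum\Phi_{ab}\zeta^a\eta^b$ of bidegree $(1,1)$. Let $A^\dagger(\eta)=A_0^\ast+\eta A_1^\ast$ and $B^\dagger(\zeta)=B_0^\ast+\zeta B_1^\ast$. Written in blocks, the conditions \eqref{E} are
$$\sum_aA_aX_{ab}=0,\quad \sum_bX_{ab}A_b^\ast=0,\quad\sum_bB_bX_{ab}=0,\quad\sum_aX_{ab}B_a^\ast=0.$$
They say that $\ell_X$ vanishes on all matrices
\begin{equation} C_1(\eta)A(\zeta)+A^\dagger(\eta)C_2(\zeta)+C_3(\zeta)B(\eta)+B^\dagger(\zeta)C_4(\eta),\label{ideal}\end{equation}
where each $C_j$ has degree at most one in the indicated variable.
\par
The matrix $M(\sigma(\zeta,\eta))^\ast=\bigl(A^\dagger(\eta)\;B^\dagger(\zeta)\bigr)$, acting on column vectors, defines a second resolution
\begin{equation}0\to\sO(0,-1)^{\oplus k}\oplus\sO(-1,0)^{\oplus k}\longrightarrow\sO^{\oplus n}\longrightarrow\sG\to 0,\label{G}\end{equation}
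where $\sG$ is supported on $\sigma(S)$. Near a point of $Z$ the sheaves $\sF$ and $\sG$ are isomorphic to the structure sheaves of two transversal smooth curves, and near any other point one of them is zero. Hence their higher Tor sheaves vanish, and $\sT=\sG\otimes\sF(1,1)$ is a sum of skyscraper sheaves of length one, supported at the points of $Z$. The tensor product of the resolutions \eqref{G} and \eqref{F}, twisted by $\sO(1,1)$, is therefore an exact sequence
$$0\to\sC_2\to\sC_1\to\sC_0\to\sT\to 0,$$
where
\begin{gather*}\sC_0=\sO(1,1)^{\oplus n^2},\qquad \sC_1=\bigl(\sO(1,0)\oplus\sO(0,1)\bigr)^{\oplus 2nk},\\ \sC_2=\bigl(\sO(1,-1)\oplus\sO^{\oplus 2}\oplus\sO(-1,1)\bigr)^{\oplus k^2}.\end{gather*}
None of the $\sC_j$ has higher cohomology, and so the sequence of global sections is exact. Now $H^0(\sC_0)$ is the space of matrices $\Phi$, and the image of $H^0(\sC_1)$ consists of the matrices \eqref{ideal}. Thus $\sE\simeq H^0(\sT)^\ast$.
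\par
The dual of the fibre of $\sT$ at $t=(\zeta,\eta)$ is spanned by $\Phi\mapsto y_{\sigma(t)}^\ast\Phi(t)y_t$. This functional is $\ell_X$ for $X_{ab}=\zeta^a\eta^by_ty_{\sigma(t)}^\ast$, i.e. for
$X=(x_\zeta\otimes y_t)(x_{\bar\eta}\otimes y_{\sigma(t)})^\ast=v_tv_{\sigma(t)}^\ast$.
\end{proof}

Observe that every real point of $S$ belongs to $Z$.

\begin{corollary} The characteristic curve of a transversal critical state has at least $2k(3-k)$ real points.\label{count}\end{corollary}
\begin{proof} Let $c$ be the number of real points, and let $Z^\prime\subset Z$ contain one point from each $\sigma$-orbit, so that $|Z^\prime|=k^2+c/2$. Suppose that $\xi$ is orthogonal to $v_t$ for every $t\in Z^\prime$. Then $\xi^\ast v_tv_{\sigma(t)}^\ast\xi=0$ for every $t\in Z$, and Theorem \ref{basis} gives $\xi^\ast\rho\xi=0$. Since $\rho\geq 0$, it follows that $\rho\xi=0$. Therefore $3k=\rank\rho\leq k^2+c/2$.
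\end{proof}

\section{Separable states of quadratic length\label{separable}}

We have not yet shown that transversal states exist. We now produce some for which all points of $Z$ are real.

\begin{theorem} For every $k\geq 2$ there is a transversal critical state on $\cx^2\otimes\cx^{2k}$, with $(\infty,\infty)\not\in S$, which is separable and has length $2k^2$.\label{long}\end{theorem}
\begin{proof} Choose $2k$ unit circles in $\cx$, with centres $c_1,\dots,c_{2k}$, so that any two meet in two points and no three have a common point. Put
$$f=\prod_{j=1}^k\bigl((\zeta-c_j)(\eta-\bar c_j)-1\bigr),\qquad g=\prod_{j=k+1}^{2k}\bigl((\zeta-c_j)(\eta-\bar c_j)-1\bigr).$$
The curves $f=0$ and $g=0$ are $\sigma$-invariant, have no common component, and have $2k^2$ distinct common points $(z,\bar z)$ with $z\in\cx$. Their intersection number is $2k^2$, so they meet transversally, and only at these points. By Bertini's theorem, $S=\{f+\tau g=0\}$ is smooth for all but finitely many $\tau$, and we fix such a $\tau\not\in\oR$. Then $\sigma(S)=\{f+\bar\tau g=0\}$ meets $S$ transversally in $Z=\{f=g=0\}$. In particular, the real point $(\infty,\infty)$ does not lie on $S$.
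\par
A general line bundle on $S$ with Euler characteristic zero has no cohomology. We take it as $\sF(-1,-1)$, and Proposition \ref{converse} provides a transversal pair $A,B$ with characteristic curve $S$. Let
$$\rho=\sum_{t\in Z}v_tv_t^\ast.$$
We claim that the $v_t$ span $\Ker(A_0\;A_1)$. A linear functional on $\cx^2\otimes\cx^{2k}$ is a row vector of degree at most one in $\zeta$, i.e. a section of $\sO(1,0)^{\oplus 2k}$. If it annihilates every $v_t$, then its image in $H^0(\sF(1,0))$ vanishes on $Z$, which is a divisor of $\sO_S(k,k)$. This image is zero, because $k\geq 2$ implies that $\sF(1-k,-k)$ embeds into $\sF(-1,-1)$. Twisting \eqref{F} by $\sO(1,0)$, we see that the functional comes from
$$H^0\bigl(\sO^{\oplus k}\oplus\sO(1,-1)^{\oplus k}\bigr)=\cx^k,$$
i.e. it is a linear combination of the rows of $(A_0\;A_1)$. This proves the claim. In the same way the vectors $x_{\bar z}\otimes y_t$, where $t=(z,\bar z)\in Z$, span $\Ker(B_0\;B_1)$. Both kernels have dimension $3k$, since $\det M\not\equiv 0$. Hence $\rho$ is a critical state with pencils $A,B$.
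\par
A product vector occurring in any decomposition of $\rho$ satisfies \eqref{range}, and so it is a multiple of some $v_t$. The $v_tv_t^\ast$ are linearly independent by Theorem \ref{basis}, and therefore all $2k^2$ of them must occur.
\end{proof}

\begin{corollary} For $n\geq 4$, the maximal length of a separable state on $\cx^2\otimes\cx^n$ lies between $2\lfloor n/2\rfloor^2$ and $4n^2$.\end{corollary}
\begin{proof} Enlarging $\cx^n$ does not change the length. The upper bound is Carath\'eodory's theorem for a cone in the $4n^2$-dimensional space of Hermitian operators.\end{proof}

\begin{remark} Separable states of trace one and length at most a given number form a compact set. Thus the lower bound also holds on a nonempty open set of separable states of full rank.\end{remark}

\section{Critical edge states: obstruction\label{obstruction}}

Corollary \ref{count} says nothing about states which are not transversal. We cannot simply perturb the pencils, since $\sE$ may then lose its positive elements. We perturb the normal form instead.

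\begin{lemma} Let $k\geq 2$. If there is an edge state of birank $(3k,3k)$ on $\cx^2\otimes\cx^{2k}$, then there is a transversal one.\label{generic}\end{lemma}
\begin{proof} Consider any critical state with $(\infty,\infty)\not\in S$. By Remark \ref{rho00} we may put it in the form \eqref{normal}. The images of $P$ and $Q$ are complementary, and so $\Ker P\cap\Ker Q=0$. Hence the $2k\times k$ matrices $U,V$ in \eqref{AB} satisfy
\begin{equation} U^\ast DU<0,\qquad V^\ast DV>0,\qquad U^\ast DV=0.\label{UV}\end{equation}
Conversely, let $T,U,V$ satisfy \eqref{UV} with $D=TT^\ast-T^\ast T$. Then $W=(U\;V)$ is invertible, and the equations
$$W^\ast PW=\diag(0,V^\ast DV),\qquad W^\ast QW=\diag(-U^\ast DU,0)$$
define a solution of \eqref{PQ}. The corresponding state has birank $(3k,3k)$ and pencils \eqref{AB}.
\par
Let $\sV$ be the real vector space of all triples $(T,U,Y)$ of complex matrices of sizes $2k\times 2k$, $2k\times k$, $2k\times k$. To such a triple we associate
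$$V=\det(U^\ast DU)\,Y-U\adj(U^\ast DU)\,U^\ast DY,$$
and the pencils \eqref{AB}. The equation $U^\ast DV=0$ holds identically. Moreover, every solution of \eqref{UV} is obtained in this way, up to a nonzero scalar factor in $V$, by taking $Y=V$.
\par
The pairs of forms of bidegree $(k,k)$ whose divisors meet transversally constitute a Zariski open set. The coefficients of the equations of $S$ and of $\sigma(S)$ are polynomials in the real coordinates of $\sV$. Therefore the triples giving transversal pairs form the complement of a real algebraic subset of $\sV$. This complement is nonempty by Theorem \ref{long}, and hence it is dense in $\sV$.
\par
On the other hand, the triples for which the two inequalities in \eqref{UV} hold, and $\det M$ has no zero on the compact set $\Sigma$, form an open subset of $\sV$. They define edge states, and the hypothesis says that this subset is nonempty. It must, therefore, contain a triple giving a transversal pair.
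\end{proof}

\begin{theorem} There is no edge state of birank $(6,6)$ on $\cx^2\otimes\cx^4$.\label{66}\end{theorem}
\begin{proof} Otherwise Lemma \ref{generic}, with $k=2$, would give a transversal one. By Corollary \ref{count} its characteristic curve has at least four real points, whereas the curve of an edge state has none.\end{proof}

\section{Critical edge states: existence\label{existence}}

For $k\geq 3$ the bound of Corollary \ref{count} is vacuous, and we shall show that nothing else prevents the existence of edge states. We start from a separable state whose characteristic curve is the multiple circle $(\zeta\eta-1)^k=0$. The following proposition gives a sufficient condition for a deformation of this state to remove all real points. The rank of the partial transpose is kept fixed by a flat extension, as in the truncated moment problem \cite{CF}.

\begin{proposition} Let $\mu(\theta)$ be a continuous $2\pi$-periodic family of positive definite $k\times k$ matrices, and let $N(\theta)=N_0+N_1e^{i\theta}+N_{-1}e^{-i\theta}$ be a $k\times k$ matrix such that
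\begin{itemize}
\item[(i)] for every $\theta\in\oR$, $N(\theta)$ has no real eigenvalue;
\item[(ii)] the Fourier coefficients of order $0,\pm1$ of $N\mu-\mu N^\ast$ vanish.
\end{itemize}
Then there is an edge state on $\cx^2\otimes\cx^{2k}$ with full support and birank $(3k,3k)$.\label{deform}\end{proposition}
\begin{proof} Write $\cx^2\otimes\cx^{2k}=\cx^2\otimes\cx^2\otimes\cx^k$, so that a vector $w$ has components $w_{00},w_{01},w_{10},w_{11}\in\cx^k$. Given a Hermitian matrix $m=(m_{ij})_{0\leq i,j\leq 2}$ with $k\times k$ blocks, define $\rho$ by
$$\rho_{(a,b),(a^\prime,b^\prime)}=m_{a+b,\,a^\prime+b^\prime}.$$
If $m>0$, then $\rho$ is a state with full support and image $\{w;\;w_{01}=w_{10}\}$, of dimension $3k$. Its partial transpose is
$$\rho^\Gamma=\begin{pmatrix}G&R^\ast\\R&m_{22}\end{pmatrix},\quad G=\begin{pmatrix}m_{00}&m_{01}&m_{10}\\m_{10}&m_{11}&m_{20}\\m_{01}&m_{02}&m_{11}\end{pmatrix},\quad R=(m_{11}\;\,m_{12}\;\,m_{21}).$$
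If $G>0$ and $m_{22}=RG^{-1}R^\ast$, then $\rho^\Gamma\geq 0$ has rank $3k$, and its image is given by the equation $w_{11}=RG^{-1}(w_{00},w_{01},w_{10})^T$.
\par
Assume that these conditions hold. A product vector $x_\infty\otimes y\in\im\rho$ has $w_{00}=w_{01}=w_{10}=0$, and so it lies in $\im\rho^\Gamma$ only if it is zero. For $z\in\cx$, we have $x_z\otimes y\in\im\rho$ exactly when $y=(u,zu)$ with $u\in\cx^k$. The second condition in \eqref{range} then becomes
\begin{equation}|z|^2u=RG^{-1}(u,zu,\bar zu)^T.\label{zu}\end{equation}

We now choose $m$. Put
$$\mu_j=\frac{1}{2\pi}\int_0^{2\pi}e^{ij\theta}\mu(\theta)\,d\theta,\qquad\nu_j=\frac{1}{2\pi}\int_0^{2\pi}e^{ij\theta}N(\theta)\mu(\theta)\,d\theta.$$
Assumption (ii) says that $\nu_0^\ast=\nu_0$ and $\nu_1^\ast=\nu_{-1}$. For $\epsilon\geq 0$ let $m_{ij}=\mu_{i-j}$ if $i=0$ or $j=0$, and
$$m_{11}=\mu_0+\epsilon\nu_0,\quad m_{12}=\mu_{-1}+\epsilon\nu_{-1},\quad m_{21}=\mu_1+\epsilon\nu_1,\quad m_{22}=RG^{-1}R^\ast.$$
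The value $G_0$ of $G$ at $\epsilon=0$ is the Gram matrix of the functions $1,e^{i\theta},e^{-i\theta}$ with respect to $\mu$, and so it is positive definite. At $\epsilon=0$, $R$ is the first block row of $G_0$. Hence $m_{22}=\mu_0$, and $m$ is the Gram matrix of $1,e^{i\theta},e^{2i\theta}$. Thus, for small $\epsilon$, $m$ is well defined and Hermitian, $G>0$ and $m>0$.
\par
The first block row of $G$ does not depend on $\epsilon$, and $(N_0\;N_1\;N_{-1})G_0=(\nu_0\;\nu_{-1}\;\nu_1)$. Therefore $R=(1\;0\;0)G+\epsilon(N_0\;N_1\;N_{-1})G_0$, and
$$RG^{-1}=(1\;0\;0)+\epsilon(N_0\;N_1\;N_{-1})+O(\epsilon^2).$$
Suppose that \eqref{zu} has a solution with $|u|=1$ for a sequence of positive $\epsilon$ tending to $0$. Then
$$\frac{|z|^2-1}{\epsilon}\,u=(N_0+zN_1+\bar zN_{-1})u+O\bigl(\epsilon(1+|z|)\bigr).$$
It follows that $|z|^2-1=O(\epsilon(1+|z|))$, so that $|z|\to 1$ and the real numbers $(|z|^2-1)/\epsilon$ are bounded. Passing to a convergent subsequence, we obtain a real eigenvalue of some $N(\theta)$, contrary to (i). Hence $\rho$ is an edge state for all small $\epsilon>0$.
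\end{proof}

\begin{theorem} For every $k\geq 3$ there is an edge state on $\cx^2\otimes\cx^{2k}$ with full support and birank $(3k,3k)$.\label{critical}\end{theorem}
\begin{proof} Proposition \ref{tridiagonal} in the Appendix provides a tridiagonal $k\times k$ matrix $N$ without real eigenvalues, and a matrix $\mu>0$, such that the only nonzero entries of $N\mu-\mu N^\ast$ are in positions $(1,k)$ and $(k,1)$. Let $N(\theta)$ and $\mu(\theta)$ be their conjugates by the unitary matrix $\diag(e^{i\theta},e^{2i\theta},\dots,e^{ki\theta})$. This conjugation multiplies the entry in position $(a,b)$ by $e^{i(a-b)\theta}$. Hence $N(\theta)$ has the form required in Proposition \ref{deform} and satisfies (i). The only nonzero Fourier coefficients of $N(\theta)\mu(\theta)-\mu(\theta)N(\theta)^\ast$ have order $\pm(k-1)$, and (ii) holds because $k\geq 3$.
\end{proof}

\begin{remark} By Lemma \ref{generic}, transversal edge states exist for every $k\geq 3$. For $k=3$ they attain equality in the bound $\rank\rho\leq k^2$, obtained in the proof of Corollary \ref{count}.\end{remark}

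\section{Edge states of arbitrary birank\label{all}}

The biranks with $r+s<3n$ can all be obtained from weighted shifts. The case $p=q=1$ below is not new: it is modelled on the state of \cite{H} (see also \cite{CD1}).

\begin{proposition} Let $n\geq 4$, $p,q\geq 1$ and $p+q<n$. There is an edge state on $\cx^2\otimes\cx^n$ with full support and birank $(n+p,n+q)$.\label{sub}\end{proposition}
\begin{proof} Since $\rho^\Gamma$ is an edge state whenever $\rho$ is, we may assume that $p\leq q$. We use the form \eqref{normal}. Let $e_1,\dots,e_n$ be the standard basis and let $Te_j=b_je_{j+1}$, where $b_1,\dots,b_{n-1}>0$ and $b_0=b_n=0$. Then $D$ is diagonal, with entries $D_j=b_{j-1}^2-b_j^2$, and the vectors $f=(T^\ast-z)y$, $g=(T-\bar z)y$ have components
$$f_j=b_jy_{j+1}-zy_j,\qquad g_j=b_{j-1}y_{j-1}-\bar zy_j.$$
We shall choose the $b_j$ so that $D$ has $p$ positive and $q$ negative entries. One solution of \eqref{PQ} is given by
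$$P=\sum_{D_j>0}D_je_je_j^\ast,\qquad Q=\sum_{D_j<0}|D_j|e_je_j^\ast.$$
Others are obtained by {\em rotating} a pair of indices $i,j$ with $D_i>0>D_j$. By this we mean that, in the summands $uu^\ast$ of $P$ and $ww^\ast$ of $Q$, where $u=\sqrt{D_i}\,e_i$ and $w=\sqrt{|D_j|}\,e_j$, the vectors $u,w$ are replaced by
$$u\cosh\phi+w\sinh\phi,\qquad w\cosh\phi+u\sinh\phi,\qquad\phi>0.$$
This does not change $P-Q$ or the ranks of $P$ and $Q$, and $\im P\cap\im Q=0$ in all cases. It remains to exclude nonzero solutions of \eqref{finite}.

\medskip

Suppose first that $p=q=1$. Take $b_1=\dots=b_{n-1}=1$ and rotate the pair $n,1$. Then \eqref{finite} implies that $y_{j+1}=zy_j$ and $y_{j-1}=\bar zy_j$ for $2\leq j\leq n-1$, and that $f_1=f_n\tanh\phi$. If $y_2=0$, then $y=0$. Otherwise the equations $y_3=zy_2$ and $y_2=\bar zy_3$, both available since $n\geq 4$, give $|z|=1$. Then $f_1=0$, while $f_n=-z^{n-1}y_2\neq 0$, which is a contradiction.

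\medskip

Now suppose that $q\geq 2$. Put $h=n-p-q\geq 1$ and $d=n-p\geq h+2$, and choose
$$b_1=\dots=b_{h+1}<b_{h+2}<\dots<b_d>b_{d+1}>\dots>b_n=0.$$
If $p=1$, we do not rotate. If $p\geq 2$, we rotate the pair $n-1,d$ by a small $\phi$. Without the rotation, \eqref{finite} is the system
\begin{equation}f_j=0\quad(j\leq d),\qquad g_j=0\quad(2\leq j\leq h+1\ \text{or}\ j>d).\label{system}\end{equation}
The rotation replaces the two equations $f_d=0$, $g_{n-1}=0$ by
$$f_d=\alpha f_{n-1},\qquad g_{n-1}=\beta g_d,$$
where $\alpha,\beta$ are nonzero and tend to $0$ with $\phi$. In either case $y_j=z^{j-1}y_1/(b_1\cdots b_{j-1})$ for $j\leq d$, and $g_2=0$ shows that $y_1=0$ or $|z|=b_1$.
\par
Let $y_1=0$. Then $y_1=\dots=y_d=0$ and $g_d=0$, so that $g_j=0$ for all $j>d$. If $z\neq 0$, these equations give $y=0$. If $z=0$, they give $y_j=0$ for all $j<n$. The equation involving $f_d$ then becomes $b_{n-1}y_n=0$ if $p=1$, and $\alpha b_{n-1}y_n=0$ if $p\geq 2$. Again $y=0$.
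\par
It remains to consider $|z|=b_1$. We first take the system \eqref{system} without rotation. As above, $y_1=0$ implies $y=0$. If $y_1\neq 0$, then $y_d\neq 0$, and $f_d=g_{d+1}=0$ gives $|z|=b_d$, contrary to $b_d>b_1$. Thus the matrix of \eqref{system} is injective at every point of the compact circle $|z|=b_1$. The same is then true of the rotated system, provided that $\phi$ is small enough.
\end{proof}

We can now assemble the classification. The only result on entanglement which we use without proof is the theorem of Woronowicz and of M., P. and R. Horodecki \cite{W,HHH}: for $n\leq 3$ every PPT state on $\cx^2\otimes\cx^n$ is separable.

\begin{theorem} An edge state on $\cx^2\otimes\cx^n$ with full support and birank $(r,s)$ exists if and only if $r,s>n$ and one of the following conditions holds:
\begin{itemize}
\item[(i)] $n\geq 4$ and $r+s<3n$;
\item[(ii)] $n\geq 6$ is even and $r=s=3n/2$.
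\end{itemize}\label{main}\end{theorem}
\begin{proof} The product vectors in a decomposition of a separable state satisfy \eqref{range}, so there are no edge states for $n\leq 3$. For $n\geq 4$ the conditions are necessary by Proposition \ref{known} and Theorem \ref{66}. They are sufficient by Proposition \ref{sub} and Theorem \ref{critical}.\end{proof}

\begin{corollary} The biranks of edge states on $\cx^2\otimes\cx^4$ are exactly $(5,5)$, $(5,6)$ and $(6,5)$.\hfill$\Box$\end{corollary}

\appendix
\section{Tridiagonal matrices without real eigenvalues}

\begin{proposition} For every $k\geq 3$ there exist a tridiagonal $k\times k$ matrix $N$ without real eigenvalues, a positive definite matrix $\mu$, and a number $\delta>0$, such that
$$N\mu-\mu N^\ast=i\delta(e_1e_k^\ast+e_ke_1^\ast).$$\label{tridiagonal}\end{proposition}
\begin{proof} Let $J$ be the symmetric matrix with entries $1$ next to the diagonal and $0$ elsewhere, and let
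$$L=J+i\delta e_1e_k^\ast.$$
The $(k,1)$-entry of $\adj(\lambda-J)$ is $1$, and so $\det(\lambda-L)=\det(\lambda-J)-i\delta$. Hence $L$ has no real eigenvalue if $\delta>0$. Moreover $L-L^\ast=i\delta(e_1e_k^\ast+e_ke_1^\ast)$. We shall make $L$ tridiagonal by a change of basis which fixes $e_1$ and $e_k$, as in the two-sided Lanczos process.
\par
For $1\leq j\leq k$ consider the subspaces
$$F_j=\langle e_1,\dots,e_j\rangle,\qquad F_j^\prime=\langle e_k,Le_k,\dots,L^{k-j}e_k\rangle.$$
They satisfy $LF_j\subset F_{j+1}$ and $LF_j^\prime\subset F_{j-1}^\prime$, where $F_{k+1}=F_0^\prime=\cx^k$. For $\delta=0$ we have $F_j^\prime=\langle e_j,\dots,e_k\rangle$, so that the two flags are complete and opposite. This remains true for small $\delta>0$. Consequently, there is a basis $w_1,\dots,w_k$, with $w_1=e_1$ and $w_k=e_k$, such that
$$F_j=\langle w_1,\dots,w_j\rangle,\qquad F_j^\prime=\langle w_j,\dots,w_k\rangle.$$
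Let $W$ be the matrix with columns $w_j$. Since $Lw_j\in F_{j+1}\cap F_{j-1}^\prime$, the matrix $N=W^{-1}LW$ is tridiagonal. With $\mu=W^{-1}(W^{-1})^\ast$ we obtain
$$N\mu-\mu N^\ast=W^{-1}(L-L^\ast)(W^{-1})^\ast=i\delta(e_1e_k^\ast+e_ke_1^\ast),$$
because $W$ fixes $e_1$ and $e_k$.
\end{proof}

\end{document}
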